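\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}

\title[Calder\'on--Zygmund decomposition with bounded good part]{The Calder\'on--Zygmund decomposition with bounded good part for product Hardy spaces associated to operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B30, 42B25, 46B70}
\keywords{Product Hardy spaces, Calder\'on--Zygmund decomposition, $K$-functional, Gaussian estimates.}

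\begin{document}

\begin{abstract}
We study the Hardy spaces $H^p$, $0<p\le1$, on a product of any number of doubling metric measure spaces, associated to self-adjoint operators with Gaussian heat kernel upper bounds. We split a function at height $\alpha$ into a part bounded by $C\alpha$ and a part whose $H^p$ norm is controlled by the heat maximal function on the set where that function exceeds $\alpha$. This determines the $K$-functional of the couple $(H^p,L^\infty)$, and gives the product form of the theorem of Fefferman, Rivi\`ere and Sagher. The heat kernels need not be continuous, positive or conservative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Calder\'on--Zygmund lemma owes much of its strength to the fact that its good part is bounded. For Hardy spaces on $\mathbb R^n$ the corresponding result is due to C.~Fefferman, Rivi\`ere and Sagher \cite{FRS}. A function can be cut at height $\alpha$ into a part bounded by $C\alpha$ and a part whose $H^p$ norm depends only on the values of its maximal function above $\alpha$. Hence the $K$-functional of $(H^p,L^\infty)$ is that of the maximal function in $(L^p,L^\infty)$.

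The proof rests on a Whitney decomposition. This tool is lost on product spaces, where the maximal rectangles of an open set can overlap without bound, and the product theory has instead been built on the area function and on $L^2$. The earlier results closest to ours are these.

(i) Gundy and Stein \cite{GS} compared the area and maximal functions of biharmonic functions. Merryfield \cite{Me} gave a proof by an integration by parts that can be repeated in each variable.

(ii) Chang and R.~Fefferman \cite{CF} found a Calder\'on--Zygmund decomposition on the product of two half-planes, with good part in $L^2$. Jawerth and Torchinsky \cite{JT} used atoms to compute the $K$-functional of a pair of product Hardy spaces, and Lin \cite{Lin} determined interpolation spaces on the bidisc.

(iii) In one parameter, Song and Yan \cite{SY} characterized by maximal functions the Hardy spaces of any non-negative self-adjoint operator with Gaussian bounds.

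(iv) Chen, Duong, Li, Ward and Yan \cite{CDLWY} developed product Hardy spaces for operators on spaces of homogeneous type. They extended the Chang--Fefferman decomposition to this setting, again with good part in $L^2$. Further square function descriptions are in \cite{DHL}, and maximal functions for Bessel operators are treated in \cite{DLWY}.

(v) Recently J.~Chen \cite{Ch}, on Euclidean products, and Li, Liang, Wick and Wu \cite{LLWW}, for spline averages on products of spaces of homogeneous type, proved distribution inequalities between the area and maximal functions. These compare $\int\min(Sf,\alpha)^2$ with $\int\min(Nf,\alpha)^2$, so their upper endpoint is also $L^2$.

In this article we reach the endpoint $L^\infty$, in any number of parameters and under Gaussian upper bounds alone. We prove the following.

($\alpha$) There is a Calder\'on--Zygmund decomposition with bounded good part, and with an optimal estimate for the bad part (Theorem~\ref{thm:CZ}).

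($\beta$) The Fefferman--Rivi\`ere--Sagher formula for $K(t,f;H^p,L^\infty)$ holds on product spaces (Theorem~\ref{thm:K}). To our knowledge ($\alpha$) and ($\beta$) are new even for the Laplacian on $\mathbb R\times\mathbb R$. The area function cannot be used in this formula (Remark~\ref{rem:S}).

($\gamma$) Interpolation between $H^p$ and $L^\infty$ holds at the level of rearrangements, with no $L^2$ hypothesis on the operator being interpolated (Corollary~\ref{cor:int}). The limit $\alpha\to0$ of ($\alpha$) is the equivalence of the area and maximal norms.

The proofs use a local estimate for the square function (Proposition~\ref{prop:k}), obtained one variable at a time as in \cite{Me}. Merryfield's integration by parts is not available, since our operators have no gradient and need not annihilate constants. Section~\ref{sec:one} replaces it by a random stopping time, which runs on the quadratic variation of the cutoff function. The cutoff can occasionally make a large move while its quadratic variation stays small. We show that the contribution of this event can be absorbed.

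The letters $c$ and $C$, and the constants implied by $\lesssim$ and $\sim$, depend only on $p$, on the number of factors, and on the constants in the hypotheses.

\section{Setting, and statements of the main results}

\subsection{Spaces of homogeneous type}
For $i=1,\dots,k$, let $(X_i,d_i)$ be a metric space with a Borel measure $\mu_i$ such that $\mu_i(X_i)=\infty$. We assume that $V_i(x,r):=\mu_i(B(x,r))$ is positive and finite, and that
\[
V_i(x,ar)\le Ca^nV_i(x,r),\qquad a\ge1 .
\]
We drop the index $i$ when working in one factor.

\begin{lemma}[\cite{Chr}]\label{lem:cubes}
Each factor has partitions $\D_j$, $j\in\mathbb Z$, up to a null set, such that $\D_{j+1}$ refines $\D_j$. Every $J\in\D_j$ has diameter at most $2^{-j}$ and contains a ball $B(z_J,c2^{-j})$. For some $\delta\in(0,1)$,
\begin{equation}\label{thin}
\mu\{x\in J: d(x,J^c)\le \tau2^{-j}\}\le C\tau^\delta\mu(J),\qquad \tau>0 .
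\end{equation}
\end{lemma}

We repeat generations of Christ's cubes in order to have the scales $2^{-j}$. A cube carries its generation $j(J)$ as a label, inclusion of cubes means descent, and $\wh J$ is the parent of $J$. Put $T(J)=J\times(2^{-j(J)},2^{1-j(J)}]$.

Let $X=\prod X_i$ with the product measure $\mu$. For $t\in(0,\infty)^k$ we write $B(x,t)=\prod B(x_i,t_i)$ and $\frac{dt}t=\prod\frac{dt_i}{t_i}$. A \emph{rectangle} is a product $R=\prod J_i$ of cubes, and $T(R)=\prod T(J_i)$. The strong maximal operator $\M$ is bounded on $L^q(X)$ for $q>1$.

\subsection{Gaussian estimates and finite propagation speed}
Let $L_i$ be a non-negative self-adjoint operator on $L^2(X_i)$ whose heat kernel satisfies
\begin{equation}\label{GE}
|p_t(x,y)|\le \frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big).\tag{GE}
\end{equation}
Then $L_i$ is injective \cite[Theorem 5.1]{CDLWY}. The following facts are standard; see \cite[Section 2]{BDL} or \cite[Section 2]{SY}.

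\begin{lemma}\label{lem:kernel}
Let $\eta$ be an even Schwartz function. For every $m$, the kernel of $\eta(t\sqrt L)$ is bounded by $C_mV(x,t)^{-1}(1+d(x,y)/t)^{-m}$, uniformly for $\eta$ in bounded subsets of the Schwartz class. If the Fourier transform of $\eta$ is supported in $[-1,1]$, the kernel vanishes for $d(x,y)>Ct$.
\end{lemma}

For $t\in(0,\infty)^k$ we write $\eta_t=\bigotimes_i\eta(t_i\sqrt{L_i})$.

\subsection{Main results}
Put $h(\xi)=e^{-\xi^2}$ and $\psi(\xi)=\xi^2e^{-\xi^2}$. For $f\in L^2(X)$, the maximal function and the area function are
\[
Nf(x)=\sup_t\|h_tf\|_{L^\infty(B(x,t))},\qquad
Sf(x)=\Big(\int\frac1{\mu(B(x,t))}\int_{B(x,t)}|\psi_tf|^2\,d\mu\,\frac{dt}t\Big)^{1/2}.
\]
Both are bounded on $L^2$, and $Nf\lesssim\M f$. As in \cite{CDLWY}, the space $H^p=H^p_{L_1,\dots,L_k}(X)$ is the completion of $\{f\in L^2:Sf\in L^p\}$ for $\|f\|_{H^p}=\|Sf\|_p$. Throughout, $0<p\le1$.

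\begin{theorem}\label{thm:CZ}
Let $f\in L^2(X)$ and $\alpha>0$. Then $f=g+b$ with $g,b\in L^2(X)$ and
\[
\|g\|_\infty\le C\alpha,\qquad \|b\|_{H^p}^p\le C\int_{\{Nf>\alpha\}}(Nf)^p\,d\mu .
\]
Moreover, $b$ vanishes outside a set of measure at most $C\alpha^{-p}\int_{\{Nf>\alpha\}}(Nf)^p\,d\mu$.
\end{theorem}

For $f\in L^2(X)$ and $t>0$ let
\[
K(t,f)=\inf\{\|b\|_{H^p}+t\|g\|_\infty:\ f=g+b,\ g,b\in L^2(X)\},
\]
and let $u^*$ denote the decreasing rearrangement of $u$. The next result shows that Theorem~\ref{thm:CZ} is optimal.

\begin{theorem}\label{thm:K}
For all $f\in L^2(X)$ and $t>0$,
\[
K(t,f)\sim\Big(\int_0^{t^p}(Nf)^*(s)^p\,ds\Big)^{1/p}.
\]
\end{theorem}

\begin{cor}\label{cor:int}
Let $f\in L^2(X)$.
\begin{enumerate}
\item[(i)] Let $T$ be sublinear on $L^2(X)$, with $\|Tb\|_p\le\|b\|_{H^p}$ and $\|Tg\|_\infty\le\|g\|_\infty$. Then
\[
\int_0^t(Tf)^*(s)^p\,ds\le C\int_0^t(Nf)^*(s)^p\,ds\qquad\text{for all }t>0 .
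\]
\item[(ii)] For $0<\vartheta<1$ and $0<q\le\infty$, the $(H^p,L^\infty)_{\vartheta,q}$ quasi-norm of $f$ is equivalent to $\|Nf\|_{L^{p/(1-\vartheta),q}}$, with constants depending also on $\vartheta$ and $q$.
\item[(iii)] $\|Sf\|_p\sim\|Nf\|_p$.
\end{enumerate}
\end{cor}

\begin{remark}\label{rem:S}
Theorem~\ref{thm:K} fails with $S$ in place of $N$. Indeed $K(t,f)\le t\|f\|_\infty$, so letting $t\to0$ would give $\|Sf\|_\infty\lesssim\|f\|_\infty$. This is false for the indicator of the unit square when $L_1=L_2=-d^2/dx^2$.
\end{remark}

\begin{remark}
Two limitations should be noted. We use the pointwise bound \eqref{GE}, whereas the $L^2$ decomposition in \cite{CDLWY} needs only Davies--Gaffney estimates. Also, we control the measure of the support of $b$, but do not show that this support lies in a fixed enlargement of $\{Nf>\alpha\}$.
\end{remark}

These results are proved in Section~\ref{sec:CZ}, after the preparation in Sections~\ref{sec:one} and~\ref{sec:k}.

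\section{A substitute for Merryfield's inequality in one parameter}\label{sec:one}

In this section $k=1$, and $F\in L^2(X;\HH)$ takes values in a separable Hilbert space. No constant depends on $\HH$.

\subsection{Notation}
Fix an even smooth $\Phi\ge0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, such that $\varphi=(\Phi(\cdot/2)^2-\Phi^2)^{1/2}$ is smooth and is positive on $(1,4)$. Put $P_j=\Phi(2^{-j}\sqrt L)$ and $Q_j=\varphi(2^{-j}\sqrt L)$, so that $P_{j+1}^2-P_j^2=Q_j^2$. Fix also an even smooth $\theta$ with compact support in $\{2<|\xi|<4\}$. For $J\in\D_j$ let
\[
e_J(F)=\int_{T(J)}|\theta_tF|^2\,d\mu\,\frac{dt}t,\qquad
a_J(F)=\Big(\frac1{\mu(J)}\int_J|P_jF|^2\,d\mu\Big)^{1/2}.
\]

Write $I\preceq J$ if $j(I)\ge j(J)$, wherever the two cubes are located, and in that case put
\[
\rho(I,J)=2^{j(J)-j(I)}\big(1+2^{j(J)}d(z_I,z_J)\big)^{-1}.
\]
By doubling, for $u\ge0$ and $m>n$,
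\begin{equation}\label{rho}
\sum_{I\preceq J}\rho(I,J)^m\lesssim1,\qquad \mu(J)\lesssim\rho(I,J)^{-n}\mu(I),\qquad
\inf_Iu\lesssim\rho(I,J)^{-n}\inf_J\M u .
\end{equation}
Set $\lambda_0=2n/p$ and $\lambda=\lambda_0+2n+1$, and define
\[
A_J=\sup_{I\preceq J}\rho(I,J)^{2\lambda}a_I(F),\qquad B_J=B_J(F)=\sup_{I\preceq J}\rho(I,J)^{\lambda}a_I(F).
\]
Let $A_j(x)=A_J$ for $x\in J\in\D_j$. Lemma~\ref{lem:kernel} gives $a_I\lesssim\rho(I,J)^{-n}\inf_J\M|F|$, so that $A_J\le B_J\lesssim\inf_J\M|F|$. If $\eta$ is even, smooth and supported in $[-16,16]$, then $\eta(2^{-j}\sqrt L)=\eta(2^{-j}\sqrt L)P_{j+4}$. Lemma~\ref{lem:kernel} therefore also gives
\begin{equation}\label{point}
|\eta(2^{-j}\sqrt L)F(y)|\lesssim(1+2^jd(x,y))^{2\lambda}A_j(x).
\end{equation}

We next attach weights to the boundary of a cube $K$. Put
\[
W_j^m(x,y)=V(x,2^{-j})^{-1}(1+2^jd(x,y))^{-m},\qquad W_j=W_j^{2n+2},
\]
and note that $W^{m+n}_j(y,x)\lesssim W_j^m(x,y)$. For $j\ge j(K)$ let
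\[
b_{j,K}(x)=\int W_j(x,y)\,|\one_K(x)-\one_K(y)|\,d\mu(y).
\]
Define $\beta(J,K)=\int_Jb_{j(J),K}\,d\mu$ if $J\preceq K$, and $\beta(\wh K,K)=\mu(K)$. For all other $J$ put $\beta(J,K)=0$.

Finally, let $\chi:X\to[0,1]$ be measurable, with $\chi-c_0\in L^2$ for some constant $c_0$. Write $\chi_J$ for its mean on $J$, and set
\[
\nu_J=\sum_{I\preceq J}\rho(I,J)^{2\lambda}|\chi_I-\chi_J|^2,\qquad
D_J(\chi)=\sum_K\nu_{\wh K}\,\beta(J,K).
\]
Thus $D_J(\chi)$ is a linear combination, with fixed non-negative coefficients, of squares of differences of means of $\chi$.

\begin{lemma}\label{lem:bdry}
For every cube $K$ and every $u\ge0$,
\begin{equation}\label{beta}
\sum_J\beta(J,K)\lesssim\mu(K),\qquad
\sum_J\beta(J,K)\inf_Ju\lesssim\mu(K)^{1/3}\Big(\int_K\M(u^{3/2})\,d\mu\Big)^{2/3}.
\end{equation}
Moreover, $\sum_JD_J(\chi)\lesssim\|\chi-c_0\|_2^2$.
\end{lemma}

\begin{proof}
By \eqref{thin},
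\begin{equation}\label{bj}
\|b_{j,K}\|_1\lesssim\int_K(1+2^jd(x,K^c))^{-1}d\mu(x)\lesssim2^{-\delta(j-j(K))}\mu(K).
\end{equation}
By Fubini's theorem, $\int u^{3/2}b_{j,K}\lesssim\int_K\M(u^{3/2})$. These two bounds and H\"older's inequality give \eqref{beta}.

It follows that $\sum_JD_J(\chi)\lesssim\sum_J\nu_J\mu(J)$. Let $E_j$ be the conditional expectation for $\D_j$. In the definition of $\nu_J$, insert the mean of $\chi$ over the ancestor of $I$ in generation $j(J)$. By \eqref{rho},
\[
\sum_{J\in\D_j}\nu_J\mu(J)\lesssim\sum_{s\ge1}2^{-s}\|E_{j+s}\chi-E_j\chi\|_2^2+\iint W_j(x,y)|E_j\chi(x)-E_j\chi(y)|^2\,d\mu\,d\mu .
\]
Since $\mu(X)=\infty$, we have $E_j\chi-c_0=\sum_{i\le j}(E_i-E_{i-1})\chi$ in $L^2$. By \eqref{bj}, the square root of the double integral is at most $C\sum_{i\le j}2^{-\delta(j-i)/2}\|(E_i-E_{i-1})\chi\|_2$. Now sum over $j$ and use the orthogonality of martingale differences.
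\end{proof}

\subsection{The inequality}

\begin{prop}\label{prop:one}
For $r\ge2$, with a constant depending also on $r$,
\begin{equation}\label{one}
\sum_J\chi_J^{2r+2}e_J(F)\lesssim\int\chi^{2r}|F|^2\,d\mu+\sum_J\chi_J^{2r-2}B_J(F)^2D_J(\chi).
\end{equation}
\end{prop}

Let $\A=\sup_J\chi_J^rA_J\one_J$. This function is in $L^2$, since $\A\lesssim\M|F|$. The proof has two steps.

\smallskip
\noindent{\bf Step 1.} $\|\A\|_2^2$ is controlled by the right-hand side of \eqref{one}.

\noindent{\bf Step 2.} The left-hand side of \eqref{one} is controlled by $\|\A\|_2^2$.
\smallskip

Both steps involve commutators with a function $w$ that takes the values $0$ and $1$. For $\eta$ even and Schwartz, the kernel of $[w,\eta(2^{-j}\sqrt L)]$ is at most $C_mW_j^m(x,y)|w(x)-w(y)|$. When it is not zero, $w$ equals $1$ at one of the two points. We always evaluate $A_j$ in \eqref{point} at that point. The resulting powers of $1+2^jd(x,y)$ are absorbed by taking $m$ large. This way of telescoping over a sawtooth region is in the spirit of \cite{SY}.

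\begin{proof}[Proof of Step 1]
Put
\[
Y_K^2=\frac1{\mu(K)}\sum_J\beta(J,K)\chi_J^{2r-2}B_J^2,\qquad G^2=\sum_K\nu_{\wh K}Y_K^2\one_K .
\]
Then $\|G\|_2^2$ is the last sum in \eqref{one}. Taking $K$ to be a child of $J$, we see that
\begin{equation}\label{Glow}
\nu_J^{1/2}\chi_J^{r-1}B_J\le G\quad\text{on }J .
\end{equation}
We claim that for $0<\varepsilon<1/16$, every cube $J_0$, and $x\in J_0$,
\begin{equation}\label{claim}
\chi_{J_0}^ra_{J_0}\lesssim\M(\chi^r|F|)(x)+\varepsilon^{-1/2}\M G(x)+\varepsilon^{1/3}\big(\M\M(\A^{3/2})(x)\big)^{2/3},
\end{equation}
with a constant independent of $\varepsilon$.

Assume this for the moment, and let $\Xi=\sup_J\chi_J^ra_J\one_J$. Consider $I\preceq J$. If $\chi_I\ge\chi_J/2$, then $\rho(I,J)^{2\lambda}\chi_J^ra_I\lesssim\inf_J\M\Xi$ by \eqref{rho}. If $\chi_I<\chi_J/2$, then $\rho(I,J)^\lambda\chi_J\le2\nu_J^{1/2}$, so $\rho(I,J)^{2\lambda}\chi_J^ra_I\le2G$ on $J$ by \eqref{Glow}. Hence $\A\lesssim\M\Xi+G$, and \eqref{claim} yields
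\[
\|\A\|_2\lesssim\|\chi^rF\|_2+\varepsilon^{-1/2}\|G\|_2+\varepsilon^{1/3}\|\A\|_2 .
\]
For small $\varepsilon$ the last term is absorbed, which proves Step 1.

We turn to \eqref{claim}. We may assume that $\gamma:=\chi_{J_0}>0$. Put $j_0=j(J_0)$, $j_1=j_0+1$, and
\[
\langle y\rangle=1+2^{j_0}d(y,z_{J_0}),\qquad \omega(y)=W_{j_0}^{2\lambda+n+1}(z_{J_0},y).
\]
By duality, $a_{J_0}=|\langle F,U\rangle|$, where $U=P_{j_0}v$, the function $v$ is supported in $J_0$, and $\|v\|_2\le\mu(J_0)^{-1/2}$. Then $|U|\lesssim\omega$, and $P_jU=U$ for $j\ge j_1$.

\smallskip
\emph{The stopping time.} For each cube $K$ with $j(K)\ge j_1$, define
\[
\sigma_K=|\chi_K-\gamma|^2\quad\text{if }j(K)=j_1,\qquad
\sigma_K=\sigma_{\wh K}+\nu_{\wh K}\quad\text{if }j(K)>j_1 .
\]
Let $\tau$ be uniformly distributed in $(0,\varepsilon\gamma^2)$. The \emph{stopping cubes} are the maximal cubes of generation at least $j_1$ such that
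\[
\sigma_K>\tau\qquad\text{or}\qquad|\chi_K-\gamma|>\gamma/2 .
\]
Let $q_K$ be the probability that $K$ is a stopping cube with $\sigma_K>\tau$. Stopping cubes are disjoint, so $\sum_Kq_K\one_K\le1$. If $j(K)>j_1$, the event in question requires $\sigma_{\wh K}\le\tau<\sigma_K$. If $j(K)=j_1$, we have $|\chi_K-\gamma|^2\lesssim\langle z_K\rangle^{2\lambda}\min(\nu_{\wh K},\nu_{J_0})$. Therefore
\begin{equation}\label{q}
q_K\lesssim\frac{\langle z_K\rangle^{2\lambda}\nu_{\wh K}}{\varepsilon\gamma^2}\quad\text{for all }K,\qquad
q_K\lesssim\frac{\langle z_K\rangle^{2\lambda}\nu_{J_0}}{\varepsilon\gamma^2}\quad\text{if }j(K)=j_1 .
\end{equation}

Every other stopping cube belongs to a disjoint family $\mathcal E$ that does not depend on $\tau$. It consists of those maximal cubes with $j(K)\ge j_1$ and $|\chi_K-\gamma|>\gamma/2$ that satisfy $\sigma_K\le\varepsilon\gamma^2$. This family is small:
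\begin{equation}\label{exc}
\sum_{K\in\mathcal E,\ K\subset K_1}\mu(K)\lesssim\varepsilon\mu(K_1),\qquad K_1\in\D_{j_1}.
\end{equation}
To see this we may suppose that $|\chi_{K_1}-\gamma|\le\sqrt\varepsilon\gamma\le\gamma/4$, since otherwise the sum is empty. Consider the martingale $E_j\chi-\chi_{K_1}$ on $K_1$. Retain its increment from $J$ to the children of $J$ only when $\sigma_J+\nu_J\le\varepsilon\gamma^2$. The square of this increment is at most $C\nu_J$, so the new martingale has squared $L^2$ norm at most $C\varepsilon\gamma^2\mu(K_1)$. Its modulus reaches $\gamma/4$ on each $K\in\mathcal E$ inside $K_1$. Doob's inequality gives \eqref{exc}.

\smallskip
\emph{Summation by parts.} Let $w_j$ be the indicator of the set not covered by stopping cubes of generation at most $j$. Put $w_\infty=\lim w_j$ and $\Delta_j=P_{j+1}-P_j$. Since $\langle F,U\rangle=\langle P_{j_1}F,U\rangle$, we have
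\begin{align*}
\langle F,U\rangle={}&\langle w_\infty F,U\rangle+\langle(1-w_{j_1})P_{j_1}F,U\rangle\\
&+\sum_{j>j_1}\langle(w_{j-1}-w_j)P_jF,U\rangle-\sum_{j\ge j_1}\langle w_j\Delta_jF,U\rangle
=:\mathrm I+\mathrm{II}+\mathrm{III}-\mathrm{IV}.
\end{align*}
We take absolute values and average over $\tau$.

We have $\chi\ge\gamma/2$ almost everywhere on $\{w_\infty=1\}$. Hence $\gamma^r|\mathrm I|\lesssim\M(\chi^r|F|)(x)$.

No cube of generation $j_1$ is in $\mathcal E$, and for such cubes $a_K\lesssim\langle z_K\rangle^\lambda B_{J_0}$. Using $q_K\le q_K^{1/2}$, \eqref{q} and \eqref{Glow}, we get
\[
\gamma^r\,\mathbb E|\mathrm{II}|\lesssim\gamma^r\sum_{K\in\D_{j_1}}q_K\omega(z_K)\mu(K)a_K
\lesssim\varepsilon^{-1/2}\gamma^{r-1}\nu_{J_0}^{1/2}B_{J_0}\lesssim\varepsilon^{-1/2}\M G(x).
\]

For the remaining terms put
\[
Z_K=\sum_{J:\,|\chi_J-\gamma|\le\gamma/2}\beta(J,K)A_J .
\]
If $K$ is a stopping cube with $j(K)>j_1$, then $|\chi_{\wh K}-\gamma|\le\gamma/2$ and $a_K\lesssim A_{\wh K}$. So $K$ contributes at most $C\omega(z_K)Z_K$ to III.

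In IV we have $\Delta_jU=0$ and $\Delta_j=\Delta_jP_{j+2}$. Thus
\[
\langle w_j\Delta_jF,U\rangle=\langle[w_j,\Delta_j]P_{j+2}F,U\rangle .
\]
If $w_j(y)\ne w_j(z)$, one of $y,z$ lies in a stopping cube $K$ with $j(K)\le j$, and then $\omega(y)\lesssim\omega(z_K)(1+2^jd(y,z))^C$. By \eqref{point}, the commutator term is at most $C\sum_K\omega(z_K)\int w_jA_jb_{j,K}\,d\mu$, summed over these cubes. Also $|\chi_J-\gamma|\le\gamma/2$ for each $J\in\D_j$ on which $w_j=1$. Altogether,
\begin{equation}\label{34}
\mathbb E\big(|\mathrm{III}|+|\mathrm{IV}|\big)\lesssim\sum_Kq_K\omega(z_K)Z_K+\sum_{K\in\mathcal E}\omega(z_K)Z_K .
\end{equation}

By \eqref{beta} and the Cauchy--Schwarz inequality, $\gamma^{r-1}Z_K\lesssim\mu(K)Y_K$. We use $\sum q_K\one_K\le1$, and then \eqref{q}, to obtain
\[
\gamma^r\sum_Kq_K\omega(z_K)Z_K\lesssim\int\omega\Big(\sum_K\gamma^2q_KY_K^2\one_K\Big)^{1/2}d\mu
\lesssim\varepsilon^{-1/2}\int\omega\langle\cdot\rangle^\lambda G\,d\mu\lesssim\varepsilon^{-1/2}\M G(x).
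\]
The second part of \eqref{beta} gives $\gamma^rZ_K\lesssim\mu(K)^{1/3}(\int_K\M(\A^{3/2}))^{2/3}$. By H\"older's inequality and \eqref{exc},
\[
\gamma^r\sum_{K\in\mathcal E}\omega(z_K)Z_K\lesssim\varepsilon^{1/3}\Big(\int\omega\,\M(\A^{3/2})\,d\mu\Big)^{2/3}
\lesssim\varepsilon^{1/3}\big(\M\M(\A^{3/2})(x)\big)^{2/3}.
\]
Together with \eqref{34}, this proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Step 2]
Fix $0<\tau<1$ and $j_0\in\mathbb Z$. We use a stopping rule with two thresholds, as in the approximation of bounded harmonic functions in \cite[Chapter VIII]{Ga}. Put $w_J=0$ in generation $j_0-1$. In later generations put $w_J=1$ if $\chi_J>\tau$, $w_J=0$ if $\chi_J\le\tau/2$, and $w_J=w_{\wh J}$ otherwise. Let $w_j=\sum_{J\in\D_j}w_J\one_J$, and call $K$ a \emph{switch} if $w_K\ne w_{\wh K}$. By Doob's upcrossing inequality, the switches inside any cube $J_0$ have total measure at most $C\tau^{-1}\mu(J_0)$.

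Put
\[
o_j(x)=\int W_j(x,y)|w_j(x)-w_j(y)|\,d\mu(y),\qquad O_j=\int w_jA_j^2o_j\,d\mu .
\]
Each of the operators $T=P_{j+1},P_j,Q_j$ satisfies $T=TP_{j+2}$, and hence
\[
\int w_j|TF|^2\,d\mu=\langle w_jT^2F,P_{j+2}F\rangle+\langle[T,w_j]TF,P_{j+2}F\rangle .
\]
By \eqref{point}, the commutator term is at most $CO_j$ in modulus. Since $Q_j^2=P_{j+1}^2-P_j^2$,
\[
\int w_j|Q_jF|^2\,d\mu\le\int w_j\big(|P_{j+1}F|^2-|P_jF|^2\big)\,d\mu+CO_j .
\]
For $2^{-j}<t\le2^{1-j}$ we can write $\theta_t=\eta(2^{-j}\sqrt L)Q_j$, with $\eta$ in a bounded set of even test functions. Commuting $w_j$ with $\eta(2^{-j}\sqrt L)$ and using $o_j\lesssim1$, we find
\[
\int w_j|\theta_tF|^2\,d\mu\lesssim\int w_j|Q_jF|^2\,d\mu+O_j .
\]

Now sum by parts in $j$. The function $\A_\tau=\sup_Jw_JA_J\one_J$ is at most $(2/\tau)^r\A$, and it controls the terminal term. The other positive terms come from switches $K$ with $w_{\wh K}=1$, and there $a_K\lesssim A_{\wh K}$. Hence
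\begin{equation}\label{sum}
\sum_{j(J)\ge j_0,\ \chi_J>\tau}e_J(F)\lesssim\|\A_\tau\|_2^2+\sum_{j(J)\ge j_0}w_JA_J^2\,\kappa_J,
\end{equation}
where $\kappa_J$ is $\int_Jo_{j(J)}\,d\mu$ plus the total measure of the children of $J$ that are switches.

Let $x\in J_0$ and $j\ge j(J_0)\ge j_0$. Then $|w_j(x)-w_j(y)|\le\sum_K|\one_K(x)-\one_K(y)|$, where $K$ runs over $J_0$ and the switches inside $J_0$ of generation at most $j$. By \eqref{bj}, it follows that $\sum_{J\subset J_0}\kappa_J\lesssim\tau^{-1}\mu(J_0)$. Carleson's lemma then bounds the right-hand side of \eqref{sum} by $C\tau^{-1}\|\A_\tau\|_2^2\lesssim\tau^{-2r-1}\|\A\|_2^2$. Let $j_0\to-\infty$, multiply by $\tau^{2r+2}$, and sum over $\tau=2^{-l}$, $l\ge1$. This proves Step 2, and with it Proposition~\ref{prop:one}.
\end{proof}

\section{A local square function estimate on product spaces}\label{sec:k}

We return to $k$ factors. For a rectangle $R=\prod J_i$ and $f\in L^2(X;\HH)$, define $e_R(f)$ and $a_R(f)$ as before, using $T(R)$ and $\bigotimes_iP_{j(J_i)}$. For rectangles, $I\preceq R$ is understood in each coordinate, and $\rho(I,R)$ is the product of the $k$ one-parameter quantities. Put
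\[
a_R^\sharp(f)=\sup_{I\preceq R}\rho(I,R)^{\lambda_0}a_I(f),\qquad \N f=\sup_Ra^\sharp_R(f)\one_R .
\]

We shall use the following observation. Let $R_j(x)$ be the rectangle of generation $(j,\dots,j)$ that contains $x$. Then, along a subsequence of $j\to\infty$,
\begin{equation}\label{limit}
a_{R_j(x)}(f)\to|f(x)|\quad\text{for almost every }x .
\end{equation}
This follows from martingale convergence and the fact that $P_j\otimes\dots\otimes P_jf\to f$ in $L^2$.

\begin{lemma}\label{lem:max}
For $f\in L^2(X)$ we have, almost everywhere,
\[
|f|\le\N f\lesssim\M f\qquad\text{and}\qquad \N f\lesssim\big(\M((Nf)^{p/2})\big)^{2/p}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{limit}, and the second from Lemma~\ref{lem:kernel} and $\lambda_0\ge n$. For the third, let $I\preceq R$ and $x\in R$, and put $t_i=2^{-j(I_i)}$. For almost every $z$, the number $|h_tf(z)|^{p/2}$ is at most the mean of $(Nf)^{p/2}$ on $B(z,t)$. By doubling,
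\[
|h_tf(z)|\lesssim\rho(I,R)^{-\lambda_0}\prod_i\Big(1+\frac{d_i(z_i,z_{I_i})}{t_i}\Big)^{\lambda_0}\big(\M((Nf)^{p/2})(x)\big)^{2/p}.
\]
Now write $\Phi_t=(\Phi/h)_th_t$ and apply Lemma~\ref{lem:kernel} to $\Phi/h$.
\end{proof}

\begin{prop}\label{prop:k}
Let $f\in L^2(X;\HH)$, and let $\chi:X\to[0,1]$ satisfy $\chi-c_0\in L^2(X)$ for a constant $c_0$. Suppose that $a_R^\sharp(f)\le\alpha$ for every rectangle with $\chi_R>0$. Then
\[
\sum_R\chi_R^{4k+2}e_R(f)\lesssim\int_{\{\chi>0\}}|f|^2\,d\mu+\alpha^2\|\chi-c_0\|_2^2 .
\]
\end{prop}

\begin{proof}
For almost every $x$ with $\chi(x)>0$, every rectangle containing $x$ has $\chi_R>0$. So by \eqref{limit} the hypothesis implies
\begin{equation}\label{bdd}
|f|\le\alpha\quad\text{almost everywhere on }\{\chi>0\}.
\end{equation}

We argue by induction on $k$. For $k=0$, the space $X$ is a point, $e_R(f)=|f|^2$, and there is nothing to prove. For $k\ge1$ write $X=X'\times X_k$ and $R=R'\times J$, let $\mu'$ be the measure on $X'$, and put $m=4k-2$.

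For fixed $R'$, let $\chi^{R'}(y)$ be the mean of $\chi(\cdot,y)$ on $R'$. Let $F_{R'}(y)$ be the restriction to $T(R')$ of $(x',t')\mapsto\theta_{t'}f(x',y)$. This is a function of $y\in X_k$ with values in $L^2(T(R');\HH)$. Apply Proposition~\ref{prop:one} to $F_{R'}$ and $\chi^{R'}$, with $2r-2=m$, and sum over $R'$. We obtain
\begin{align*}
\sum_R\chi_R^{m+4}e_R(f)&\lesssim\int_{X_k}\sum_{R'}\chi^{R'}(y)^me_{R'}(f(\cdot,y))\,d\mu_k(y)\\
&\qquad+\sum_J\sum_{R'}\chi_{R'\times J}^mB_J(F_{R'})^2D_J(\chi^{R'})=:\Sigma_1+\Sigma_2 .
\end{align*}

Consider first $\Sigma_1$. For almost every $y$, if $\chi^{R'}(y)>0$ then $\chi_{R'\times J}>0$ for all $J\ni y$. Hence $a_{I'\times J}(f)\le\alpha\rho(I',R')^{-\lambda_0}$ for all $I'\preceq R'$. Apply \eqref{limit} in the last variable, for each of the countably many $I'$. This gives $a^\sharp_{R'}(f(\cdot,y))\le\alpha$. The induction hypothesis therefore applies to $f(\cdot,y)$ and $\chi(\cdot,y)$, and integration in $y$ gives the required bound for $\Sigma_1$.

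For $\Sigma_2$, fix cubes $I\preceq J$ in $X_k$. Let $P_{j(I)}$ act in the last variable, and let $f_I(x')$ be the restriction of $P_{j(I)}f(x',\cdot)$ to $I$. We regard it as an element of $L^2(I,\mu_k/\mu_k(I);\HH)$. Then
\[
a_I(F_{R'})^2=e_{R'}(f_I),\qquad a_{I'}(f_I)=a_{I'\times I}(f).
\]
In particular, $a_{R'}^\sharp(f_I)\le\alpha_I:=\alpha\rho(I,J)^{-\lambda_0}$ whenever $\chi_{R'\times J}>0$.

Let $\chi^J(x')$ be the mean of $\chi(x',\cdot)$ on $J$, and let $U\subset X'$ have finite measure. Apply the induction hypothesis and \eqref{bdd} to $f_I$ and $\chi^J\one_U$, with $c_0=0$. We get the Carleson condition
\[
\sum_{R'\subset U}\chi_{R'\times J}^me_{R'}(f_I)\lesssim\alpha_I^2\,\mu'(U).
\]
Take for $U$ the level sets of $x'\mapsto\sup_{R'\ni x'}D_J(\chi^{R'})$, and integrate over the levels:
\begin{align*}
\sum_{R'}\chi_{R'\times J}^me_{R'}(f_I)D_J(\chi^{R'})
&\lesssim\alpha_I^2\int_{X'}\sup_{R'\ni x'}D_J(\chi^{R'})\,d\mu'(x')\\
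&\lesssim\alpha_I^2\int_{X'}D_J(\chi(x',\cdot))\,d\mu'(x').
\end{align*}
In the last step we applied the $L^2$ bound for the strong maximal operator to each of the squares that make up $D_J$.

Finally, $B_J(F_{R'})^2\le\sum_{I\preceq J}\rho(I,J)^{2\lambda}e_{R'}(f_I)$, and $\sum_I\rho(I,J)^{2\lambda}\alpha_I^2\lesssim\alpha^2$ by \eqref{rho}. Lemma~\ref{lem:bdry} now gives
\[
\Sigma_2\lesssim\alpha^2\int_{X'}\sum_JD_J(\chi(x',\cdot))\,d\mu'(x')\lesssim\alpha^2\|\chi-c_0\|_2^2 .\qedhere
\]
\end{proof}

Call $R$ \emph{heavy for} $\Omega$ if $\mu(R\cap\Omega)>\mu(R)/2$, and \emph{light for} $\Omega$ otherwise. The choice $\chi=\one_{\Omega^c}$, $c_0=1$ gives the following.

\begin{cor}\label{cor:local}
If $\mu(\Omega)<\infty$ and $\N f\le\alpha$ almost everywhere outside $\Omega$, then
\[
\sum_{R\text{ light for }\Omega}e_R(f)\lesssim\int_{\Omega^c}|f|^2\,d\mu+\alpha^2\mu(\Omega).
\]
\end{cor}

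It matters below that the integral on the right involves $f$ itself rather than $\N f$. It vanishes when $f$ is supported in $\Omega$.

\section{The decomposition, and interpolation between $H^p$ and $L^\infty$}\label{sec:CZ}

We first estimate functions built from heavy rectangles. We then show that an $L^2$ function is bounded up to a controlled error in $H^p$. The main theorems follow from these two facts and Corollary~\ref{cor:local}.

\subsection{Functions carried by a set}
Fix an integer $M$ with $2M\ge n/p+1$. Fix a non-zero even Schwartz function $\widetilde\Psi\ge0$ whose Fourier transform is supported in $[-1,1]$, and put $\Psi(\xi)=\xi^{2M}\widetilde\Psi(\xi)$. Let $\|u\|$ denote the norm of $u(y,t)=u_t(y)$ in $L^2(d\mu\,dt/t)$, and put
\[
\pi u=\int\Psi_tu_t\,\frac{dt}t .
\]
By the spectral theorem, $\|\pi u\|_2\lesssim\|u\|$. We choose $\theta$ so that $\int_0^\infty\Psi\theta\,d\xi/\xi=1$. Since each $L_i$ is injective, $f=\pi(\theta_tf)$ for all $f\in L^2(X)$.

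We say that $u$ is \emph{carried by} $\Omega$ if it vanishes outside the boxes $T(R)$ with $R$ heavy for $\Omega$.

\begin{lemma}\label{lem:atom}
If $u$ is carried by $\Omega$, then $\pi u$ vanishes outside the set $\{\M\one_\Omega\ge c\}$, which has measure at most $C\mu(\Omega)$. Moreover,
\[
\|S\pi u\|_p^p+\|N\pi u\|_p^p\lesssim\|u\|^p\mu(\Omega)^{1-p/2}.
\]
\end{lemma}

\begin{proof}
If $u(z,t)\ne0$, then for every $x$,
\begin{equation}\label{geom}
\M\one_\Omega(x)\gtrsim\prod_i\big(1+d_i(x_i,z_i)/t_i\big)^{-n}.
\end{equation}
With the finite propagation in Lemma~\ref{lem:kernel}, this gives the assertion on the support. For the norms it suffices to show that
\begin{equation}\label{dom}
S\pi u+N\pi u\le(\M\one_\Omega)^{1/p}\,G\qquad\text{with }\|G\|_2\lesssim\|u\| .
\end{equation}
Indeed, H\"older's inequality and the boundedness of $\M$ on $L^{2/(2-p)}$ then finish the proof.

In one factor, $\psi(\tau\sqrt L)\Psi(t\sqrt L)$ equals $\min\{(t/\tau)^{2M},(\tau/t)^2\}$ times $\eta(\max(t,\tau)\sqrt L)$, with $\eta$ in a bounded set of even Schwartz functions. By Lemma~\ref{lem:kernel}, \eqref{geom} and the choice of $M$, we have for $y\in B(x,\tau)$
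\[
|\psi_\tau\pi u(y)|\lesssim(\M\one_\Omega(x))^{1/p}\int\prod_i\min\Big(\frac{t_i}{\tau_i},\frac{\tau_i}{t_i}\Big)\M u_t(x)\,\frac{dt}t .
\]
Young's inequality gives \eqref{dom} for $S$, with $G=C(\int(\M u_t)^2dt/t)^{1/2}$.

For $N$, let $\Lambda\subset\{1,\dots,k\}$ and $s\in(2^{\mathbb Z})^k$, and put
\[
v_{\Lambda,s}=\int\bigotimes_{i\in\Lambda}\one_{\{s_i/2<t_i\le s_i\}}\Big(\frac{t_i}{s_i}\Big)^{2M}\widetilde\Psi(t_i\sqrt{L_i})
\otimes\bigotimes_{i\notin\Lambda}\one_{\{t_i>s_i\}}\Psi(t_i\sqrt{L_i})\,u_t\,\frac{dt}t .
\]
We check that $v=\sup_{\Lambda,s}|v_{\Lambda,s}|$ satisfies $\|v\|_2\lesssim\|u\|$, by an argument of Cotlar type (compare \cite{Ch}). For $i\notin\Lambda$, write $\one_{\{t_i>s_i\}}\Psi(t_i\sqrt{L_i})$ as $e^{-s_i^2L_i}\Psi(t_i\sqrt{L_i})$ plus an operator of $L^2$ norm at most $C\min(s_i/t_i,t_i/s_i)$. On expanding the product, $v_{\Lambda,s}$ becomes a sum over $\Lambda'\supset\Lambda$ of terms
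\[
\Big(\bigotimes_{i\notin\Lambda'}e^{-s_i^2L_i}\Big)\,\Xi_{s'},\qquad s'=(s_i)_{i\in\Lambda'} .
\]
We have $\sum_{s'}\|\Xi_{s'}\|_2^2\lesssim\|u\|^2$, by Young's inequality in the variables of $\Lambda'$ and the boundedness of $\pi$ in the others. The supremum of such a term over $s$ is at most $C(\sum_{s'}(\M\Xi_{s'})^2)^{1/2}$. This proves the bound for $v$.

Given $\tau$, choose $\sigma_i\in2^{\mathbb Z}\cap[\tau_i,2\tau_i)$. For $l\in\{0,1,\dots\}^\Lambda$ put $s_i=2^{-l_i}\sigma_i$ if $i\in\Lambda$, and $s_i=\sigma_i$ otherwise. Then
\[
h_\tau\pi u=\sum_\Lambda\sum_l2^{-2M|l|}\Big(\bigotimes_{i\in\Lambda}(\sigma_i^2L_i)^M\Big)h_\tau v_{\Lambda,s}.
\]
By finite propagation and \eqref{geom}, if $v_{\Lambda,s}(z)\neq0$ then
\[
\M\one_\Omega(x)\gtrsim2^{-n|l|}\prod_i\big(1+d_i(x_i,z_i)/\sigma_i\big)^{-n}.
\]
So for $y\in B(x,\tau)$, Lemma~\ref{lem:kernel} bounds each term of the sum by $C2^{-|l|}(\M\one_\Omega(x))^{1/p}\M v(x)$. This proves \eqref{dom} for $N$.
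\end{proof}

All the series below converge in $L^2$. Since $S$ and $N$ are sublinear and bounded on $L^2$, the $p$-triangle inequality applies to them. The next lemma uses the usual sorting of rectangles from \cite{CF,CDLWY}.

\begin{lemma}\label{lem:NS}
For $f\in L^2(X)$ we have $\|Nf\|_p\lesssim\|Sf\|_p$.
\end{lemma}

\begin{proof}
We have $f=C\pi(\psi_tf)$. Let $O_l=\{Sf>2^l\}$ for $l\in\mathbb Z$. Let $u_l$ be the restriction of $\psi_tf$ to the boxes $T(R)$ with $R$ heavy for $O_l$ and light for $O_{l+1}$. If $x\in R$ and $(y,t)\in T(R)$, then $y\in B(x,t)$. Consequently $\psi_tf=0$ on $T(R)$ when $R$ is light for every $O_l$, and
\[
\|u_l\|^2\lesssim\int_{\{\M\one_{O_l}\ge c\}\setminus O_{l+1}}(Sf)^2\,d\mu\lesssim4^l\mu(O_l).
\]
Lemma~\ref{lem:atom} gives $\|Nf\|_p^p\lesssim\sum_l2^{lp}\mu(O_l)\lesssim\|Sf\|_p^p$.
\end{proof}

\subsection{From $L^2$ to $L^\infty$}

\begin{lemma}\label{lem:flat}
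Let $\alpha,v>0$ and $\|f\|_2^2\le\alpha^2v$. Then $f=g+b$ in $L^2(X)$, where $\|g\|_\infty\le2\alpha$, $\|b\|_{H^p}^p\lesssim\alpha^pv$, and $b$ vanishes outside a set of measure at most $Cv$.
\end{lemma}

\begin{proof}
We first show that if $\phi\in L^2$ is supported in a set $E$ with $\mu(E)\le v'$, then
\begin{equation}\label{step}
\phi=\phi'+\pi u,\qquad \|\phi'\|_2\le\tfrac14\|\phi\|_2,\qquad\|u\|\lesssim\|\phi\|_2,
\end{equation}
with $u$ carried by a set of measure at most $Cv'$.

We may assume $\phi\neq0$. For $0<\varepsilon<1$ put $\alpha'=\varepsilon\|\phi\|_2/\sqrt{v'}$ and $\Omega=E\cup\{\N\phi>\alpha'\}$. By Lemma~\ref{lem:max}, the boundedness of $\M$ on $L^{3/2}$, and H\"older's inequality,
\[
\mu(\Omega)\le v'+C(\alpha')^{-3/2}\|\phi\|_2^{3/2}(v')^{1/4}\lesssim\varepsilon^{-3/2}v' .
\]
As $\phi=0$ outside $\Omega$, Corollary~\ref{cor:local} gives
\[
\sum_{R\text{ light for }\Omega}e_R(\phi)\lesssim(\alpha')^2\mu(\Omega)\lesssim\varepsilon^{1/2}\|\phi\|_2^2 .
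\]
Let $u$ be the restriction of $\theta_t\phi$ to the boxes of heavy rectangles. Then \eqref{step} holds for a small fixed $\varepsilon$.

We now iterate. Put $f_0=f$. Given $f_l$ with $\|f_l\|_2\le4^{-l}\alpha\sqrt v$, let $\phi_l=f_l\one_{\{|f_l|>2^{-l}\alpha\}}$. By Chebyshev's inequality, $\phi_l$ is supported in a set of measure at most $4^{-l}v$. Write $\phi_l=f_{l+1}+\pi u_l$ as in \eqref{step}; then $\|f_{l+1}\|_2\le4^{-l-1}\alpha\sqrt v$. We obtain $f=g+b$ with
\[
g=\sum_{l\ge0}(f_l-\phi_l),\qquad b=\sum_{l\ge0}\pi u_l .
\]
Clearly $|g|\le\sum_l2^{-l}\alpha=2\alpha$. By Lemma~\ref{lem:atom}, $\pi u_l$ is supported in a set of measure at most $C4^{-l}v$, and
\[
\|\pi u_l\|_{H^p}^p\lesssim(4^{-l}\alpha\sqrt v)^p(4^{-l}v)^{1-p/2}.
\]
Summing over $l$ completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:CZ}]
Let $H=Nf\,\one_{\{Nf>\alpha\}}$. By Lemma~\ref{lem:max},
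\[
\N f\le C_0\alpha+C\big(\M(H^{p/2})\big)^{2/p}.
\]
For $l\ge0$ put $\Omega_l=\{\N f>2^{l+1}C_0\alpha\}$ and $m_l=2^{lp}\mu(\Omega_l)$. On $\Omega_0$ the second term above is at least $\N f/2$. Since $\M$ is bounded on $L^2$,
\begin{equation}\label{ml}
\alpha^p\sum_{l\ge0}m_l\lesssim\int_{\Omega_0}(\N f)^p\,d\mu\lesssim\int H^p\,d\mu<\infty .
\end{equation}

We remove the bounded part of $f$ before expanding. Let $f_1=f\one_{\Omega_0}$. By Lemma~\ref{lem:max} we have $|f-f_1|\lesssim\alpha$. Hence $\N f_1\le\N f+C\alpha\lesssim2^l\alpha$ outside $\Omega_l$. Also $f_1=0$ outside $\Omega_0$, and $|f_1|\lesssim2^i\alpha$ on $\Omega_i\setminus\Omega_{i+1}$. Corollary~\ref{cor:local} gives
\begin{equation}\label{El}
\sum_{R\text{ light for }\Omega_l}e_R(f_1)\lesssim\alpha^2\sum_{i=0}^l4^i\mu(\Omega_i)=\alpha^22^{l(2-p)}\widetilde m_l,
\end{equation}
where $\widetilde m_l=\sum_{i=0}^l2^{-(l-i)(2-p)}m_i$. Note that $\sum\widetilde m_l\lesssim\sum m_l$.

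Since $\mu(\Omega_l)\to0$, each rectangle is light for some $\Omega_l$. Let $u_l$ be the restriction of $\theta_tf_1$ to the boxes $T(R)$ for which $l$ is the first such index. Then $f_1=\sum_{l\ge0}\pi u_l$. For $l\ge1$, the function $u_l$ is carried by $\Omega_{l-1}$. By Lemma~\ref{lem:atom}, \eqref{El} and H\"older's inequality,
\[
\Big\|\sum_{l\ge1}\pi u_l\Big\|_{H^p}^p\lesssim\alpha^p\sum_{l\ge1}\widetilde m_l^{\,p/2}m_{l-1}^{1-p/2}\lesssim\alpha^p\sum_{l\ge0}m_l .
\]
All of these terms vanish outside $\{\M\one_{\Omega_0}\ge c\}$.

For the remaining term, \eqref{El} gives $\|\pi u_0\|_2^2\lesssim\alpha^2m_0$. By Lemma~\ref{lem:flat}, $\pi u_0=g_0+b_0$, where $\|g_0\|_\infty\le2\alpha$, $\|b_0\|^p_{H^p}\lesssim\alpha^pm_0$, and $b_0$ is supported in a set of measure at most $Cm_0$. Put
\[
g=(f-f_1)+g_0,\qquad b=b_0+\sum_{l\ge1}\pi u_l .
\]
All three assertions now follow from \eqref{ml}.
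\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $k(t)=(\int_0^{t^p}(Nf)^*(s)^pds)^{1/p}$. If $f=g+b$, then $Nf\le Nb+C\|g\|_\infty$. By Lemma~\ref{lem:NS}, $k(t)\lesssim\|b\|_{H^p}+t\|g\|_\infty$. Hence $k(t)\lesssim K(t,f)$.

For the converse we may assume $f\ne0$. Take $\alpha=k(t)/t$. Then $\alpha\ge(Nf)^*(t^p)$, so $\mu\{Nf>\alpha\}\le t^p$, and therefore $\int_{\{Nf>\alpha\}}(Nf)^p\,d\mu\le k(t)^p$. The decomposition of Theorem~\ref{thm:CZ} satisfies $\|b\|_{H^p}+t\|g\|_\infty\lesssim k(t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
If $f=g+b$, then $|Tf|\le|Tb|+\|g\|_\infty$. Thus
\[
\int_0^t(Tf)^*(s)^p\,ds\lesssim K(t^{1/p},f)^p,
\]
and (i) follows from Theorem~\ref{thm:K}.

The function $k(t)$ above is equivalent to the $K$-functional of $Nf$ for $(L^p,L^\infty)$. So (ii) follows from the identity $(L^p,L^\infty)_{\vartheta,q}=L^{p/(1-\vartheta),q}$.

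In (iii), one inequality is Lemma~\ref{lem:NS}. For the other, write $f=g_\alpha+b_\alpha$ as in Theorem~\ref{thm:CZ}. As $\alpha\to0$ we have $\psi_tg_\alpha\to0$ uniformly. Fatou's lemma gives $\|Sf\|_p\le\liminf_{\alpha\to0}\|Sb_\alpha\|_p\lesssim\|Nf\|_p$.
\end{proof}

\end{document}
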